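\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Packing dimension of exceptions: short proofs]{Short Proofs for the Packing Dimension of Exceptional Sets of Orthogonal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\pd}{\dim_{\mathbf{p}}}
\newcommand{\bd}{\overline{\dim}_{\operatorname{B}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\begin{abstract}
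Orponen proved two upper bounds for the packing dimension of the set of directions in which a planar set has a projection of small packing dimension. We obtain both, and a sharper bound, from one short count of pairs of points. We also replace two of his inductive constructions, which mark the limits of such bounds, by explicit sets of binary expansions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In how many directions can a large planar set cast a small shadow? Let $K \subset \R^{2}$ be an analytic set whose Hausdorff dimension $\dim K = \gamma$ lies in $(0,1]$, and write $K_{e} = \{x \cdot e : x \in K\}$ for $e \in S^{1}$. By Marstrand's theorem \cite{Mar}, $\dim K_{e} = \gamma$ for almost all $e$. Kaufman \cite{Ka} quantified this by proving
\begin{equation}\label{kaufman}
\dim \{e \in S^{1} : \dim K_{e} \leq \sigma\} \leq \sigma, \qquad 0 \leq \sigma < \gamma.
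\end{equation}
The optimal right hand side, $\max\{2\sigma - \gamma,0\}$, was established by Ren and Wang \cite{RW}, building on work of Orponen and Shmerkin \cite{OS}.

These results do not control the \emph{packing} dimension $\pd$ of the exceptional set. For suitable self-similar sets, Rams \cite{Ra} showed that the first $\dim$ in \eqref{kaufman} may be changed to $\pd$; see Bushling \cite{Bu} for related results in higher dimensions. General sets were studied by Orponen \cite{Or}, and our aim is to simplify his arguments. His first example shows that Rams' result does not extend to all compact sets.

\begin{thm}[{\cite[Theorem 1.5]{Or}}]\label{ex1}
For some compact $K \subset \R^{2}$ with $\calH^{1}(K) > 0$, the set $\{e \in S^{1} : \dim K_{e} = 0\}$ contains a dense $G_{\delta}$-subset of $S^{1}$.
\end{thm}

Such a set of directions has packing dimension one. The second example shows that the exceptional set can be equally large if all three dimensions in the problem are packing dimensions.

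\begin{thm}[{\cite[Theorem 1.7]{Or}}]\label{ex2}
Every $\gamma \in [0,2]$ is the packing dimension of a compact set $K \subset \R^{2}$ for which $\{e \in S^{1} : \pd K_{e} = \gamma/2\}$ has packing dimension one.
\end{thm}

The central positive result of \cite{Or}, and our main concern, is that non-trivial bounds do hold when $K$ is measured by $\dim$ and its projections by $\pd$. Put
\begin{displaymath}
E(\sigma) := \{e \in S^{1} : \pd K_{e} \leq \sigma\}.
\end{displaymath}

\begin{thm}[{\cite[Theorem 1.12]{Or}}]\label{estimate}
If $K \subset \R^{2}$ is analytic and $\dim K = \gamma \in (0,1]$, then
\begin{align}
\pd E(\sigma) & \leq \frac{\sigma\gamma}{\gamma + \sigma(\gamma - 1)}, && 0 \leq \sigma \leq \gamma, \label{first}\\
\pd E(\sigma) & \leq \frac{(2\sigma - \gamma)(1 - \gamma)}{\gamma/2} + \sigma, && \gamma/2 \leq \sigma \leq \gamma. \label{second}
\end{align}
\end{thm}

These are still the bounds recorded in Falconer's 2026 survey \cite[\S 3.2]{Fa2}, and we know of no proof other than the original one. We will read off both from a single inequality.

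\begin{thm}\label{unified}
Let $K$ and $\gamma$ be as in Theorem \ref{estimate}. Suppose that $0 \leq \sigma < \gamma$ and $0 \leq \tau < 1$ satisfy
\begin{equation}\label{condition}
\sigma \leq \max\{\gamma\tau, \, (\gamma - \sigma)(1 + \tau)\}.
\end{equation}
Then
\begin{displaymath}
\pd E(\sigma) \leq \frac{\sigma}{1 - (1 - \gamma)\tau}.
\end{displaymath}
\end{thm}

\begin{remark}
With the least admissible $\tau$, this is strictly better than both \eqref{first} and \eqref{second} when $\gamma < 1$ and $1/2 < \sigma/\gamma < (\sqrt{5} - 1)/2$. For example, if $\gamma = 0.5$ and $\sigma = 0.275$, those two bounds are about $0.379$ and $0.375$, whereas $\tau = 2/9$ gives about $0.309$.
\end{remark}

In \cite{Or}, the two estimates are proved separately, after a Baire category reduction to box dimension. The first requires an infinite iteration of an \emph{a priori} bound. The second uses a weighted energy, removes a mass-balancing rectangle from each tube, and determines the size of the rectangles by pigeonholing with three auxiliary directions.

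Our proof needs none of these steps. We count pairs of points which lie in a common $\delta$-tube and are more than $\delta^{\tau}$ apart. Each exceptional direction has many such pairs, because Fubini's theorem shows that the closer pairs are negligible. Each such pair belongs to few directions, if the directions are suitably separated.

\begin{remark}
Counting pairs is Kaufman's method \cite{Ka}, and discarding close pairs is in the spirit of Wolff's two-ends condition \cite{Wo}. Two further ideas are taken from \cite{Or}: the tubes should be thinner than the separation of the directions, and other exceptional directions prevent the mass of a tube from gathering in a short piece of it. What we add is the direct estimate \eqref{close} for close pairs, and a choice of scales that lets one count serve for both bounds. The two examples keep the geometry of those in \cite{Or}. The digit formula in the first is modelled on Sawyer's construction \cite{Sa} of Besicovitch-type sets, and the second uses the standard digit restriction sets of \cite[\S 1.3]{BP}. No result of \cite{Or} is used in the proofs, and its remaining theorems are not treated here.
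\end{remark}

\section{Notation, standard facts and the proof of Theorem \ref{ex1}}

\begin{notation}
We set $\rho_{e}(x) := x \cdot e$ and $\N := \{1,2,\ldots\}$. An \emph{$(e,r)$-tube} is a set $\rho_{e}^{-1}(I)$, where $I$ is an interval of length $r$. We write $a \lesssim b$ if $a \leq Cb$ with $C$ independent of the scales ($\delta$, $r$, $2^{-n}$) and of the points and tubes under consideration.

For a bounded set $A$, let $N(A,\delta)$ be the least number of sets of diameter at most $\delta$ that cover $A$. The upper box dimension is $\bd A := \limsup_{\delta \to 0} \log N(A,\delta)/\log(1/\delta)$. For any set $A$, the packing dimension $\pd A$ is the infimum of $\sup_{j} \bd F_{j}$ over countable covers of $A$ by bounded sets $F_{j}$. Taking closures, one may use compact sets $F_{j}$ only.
\end{notation}

We quote two textbook facts. The first is Frostman's lemma for analytic sets, see \cite{Ca} or \cite[Appendix B]{BP}, applied with an exponent between $g$ and $\dim K$. The second is \cite[Corollary 3.9]{Fa1}, and is needed only for Theorem \ref{ex2}.
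\begin{itemize}
\item[(F)] If $K \subset \R^{2}$ is analytic and $0 < g < \dim K$, then some compact subset of $K$ carries a Borel probability measure $\mu$ such that $\mu(B(x,r)) \lesssim r^{g}$ for all $x \in \R^{2}$, $r > 0$, and
\begin{displaymath}
I_{g}(\mu) := \iint |x - y|^{-g} \, d\mu x \, d\mu y < \infty.
\end{displaymath}
\item[(B)] If $A$ is compact and $\bd (A \cap U) = \bd A$ for every open set $U$ meeting $A$, then $\pd A = \bd A$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{ex1}]
Let $(a_{k})$ be a dense sequence in $\R$ with $|a_{k}| \leq k$. Put $v_{1} := (1,0)$, and $v_{n} := (1,a_{k})$ for $k! < n \leq (k + 1)!$. Then $|v_{n}| \leq n$, so
\begin{displaymath}
K := \Big\{ \sum_{n = 1}^{\infty} \varepsilon_{n} 2^{-n} v_{n} : \varepsilon_{n} \in \{0,1\} \Big\}
\end{displaymath}
is compact. Its projection to the first axis is $[0,1]$, whence $\calH^{1}(K) \geq 1$.

The open set $U_{k} := \{e \in S^{1} : |e \cdot (1,a_{k})| < 2^{-(k + 1)!}\}$ contains both unit normals of $(1,a_{k})$. Hence $\bigcup_{k \geq j} U_{k}$ is dense for each $j$, and $G := \bigcap_{j} \bigcup_{k \geq j} U_{k}$ is a dense $G_{\delta}$-set by Baire's theorem. If $e \in U_{k}$ and $m := (k + 1)!$, then
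\begin{displaymath}
\sum_{n > k!} 2^{-n} |e \cdot v_{n}| \leq 2^{-m} + \sum_{n > m} n 2^{-n} = (m + 3)2^{-m}.
\end{displaymath}
Thus $K_{e}$ is covered by $2^{k!}$ intervals of length $\ell_{k} := 2(m + 3)2^{-m}$, one for each choice of the first $k!$ digits. For $e \in G$ this happens for infinitely many $k$. Since $2^{k!}\ell_{k}^{s} \to 0$ for every $s > 0$, we get $\dim K_{e} = 0$.
\end{proof}

\section{The construction for Theorem \ref{ex2}}

For $S \subset \N$, let
\begin{displaymath}
A_{S} := \Big\{ \sum_{n \in S} \varepsilon_{n} 2^{-n} : \varepsilon_{n} \in \{0,1\} \Big\}, \qquad d(S) := \limsup_{n \to \infty} \frac{\card (S \cap [1,n])}{n}.
\end{displaymath}
The number $N(A_{S},2^{-n})$ is comparable to $2^{\card (S \cap [1,n])}$, and every non-empty relatively open subset of $A_{S}$ contains a translate of $A_{S \cap (m,\infty)}$ for some $m$. So (B) gives $\pd A_{S} = d(S)$, and likewise $\pd (A_{S} \times A_{S}) = 2d(S)$.

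\begin{proof}[Proof of Theorem \ref{ex2}]
A point and a square settle the cases $\gamma = 0$ and $\gamma = 2$. Otherwise put $\alpha := \gamma/2 \in (0,1)$ and
\begin{displaymath}
S := \N \cap \bigcup_{k \geq 1} \big((1 - \alpha)(3k)!,(3k)!\big], \qquad T := \N \cap \bigcup_{k \geq 1} \big((3k + 1)!,(3k + 2)!\big].
\end{displaymath}
Then $d(S) = \alpha$ and $d(T) = 1$. Let $A := A_{S}$ and $K := A \times A$, so that $\pd K = \gamma$. The directions $e = (1,t)/|(1,t)|$ with $t \in A_{T}$ form a bi-Lipschitz copy of $A_{T}$, which has packing dimension one. For such $e$, the set $K_{e}$ is a dilate of $A + tA \supset A$. It therefore suffices to show that $N(A + tA,2^{-n}) \leq 2^{\alpha n + o(n)}$ for $t \in A_{T}$.

Given a large $n$, choose $k$ with $(1 - \alpha)(3k)! < n \leq (1 - \alpha)(3k + 3)!$. If $n > (3k + 1)!$, then $\card (S \cap [1,n]) \leq (3k)! = o(n)$, and $K$ itself is covered by $2^{o(n)}$ squares of side $2^{-n}$.

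Suppose that $n \leq (3k + 1)!$, and set $q := (3k - 1)! = o(n)$ and $l := \min\{n,(3k)!\}$. Truncate $t$ and $a,b \in A$ after the $n$th digit, which moves $a + tb$ by at most $3 \cdot 2^{-n}$. The truncation $t'$ of $t$ lies in $2^{-q}\Z \cap [0,1]$. Write the other truncations as $a_{0} + a_{1}$ and $b_{0} + b_{1}$, where $a_{0},b_{0}$ carry the first $q$ digits. There are at most $4^{q}$ choices for $(a_{0},b_{0})$. The digits of $a_{1},b_{1}$ occupy positions in $((1 - \alpha)l,l]$, so
\begin{displaymath}
a_{1} + t'b_{1} \in 2^{-l - q}\Z \cap [0,2^{2 - (1 - \alpha)l}].
\end{displaymath}
This set has at most $2^{\alpha n + q + 3}$ elements. Hence $N(A + tA,2^{-n}) \lesssim 2^{\alpha n + 3q}$, as required.
\end{proof}

\section{Proofs of Theorems \ref{estimate} and \ref{unified}}

\subsection{Proof of Theorem \ref{unified}}

We may assume that $E(\sigma)$ contains two linearly independent vectors, since otherwise it is finite. By increasing $\tau$ arbitrarily little, we may also assume that $0 < \tau < 1$ and that \eqref{condition} is strict. Take $\sigma < s < g < \gamma$, with $s$ so close to $\sigma$ and $g$ so close to $\gamma$ that
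\begin{equation}\label{strict}
s < \max\{g\tau, \, (g - s)(1 + \tau)\}.
\end{equation}
Let $\mu$ be the measure from (F). For $e \in S^{1}$, $0 < \delta < 1$ and $j \in \N$, define
\begin{align*}
P(e,\delta) & := \{(x,y) : |\rho_{e}(x - y)| \leq \delta \text{ and } |x - y| > \delta^{\tau}\},\\
E_{j} & := \{e \in S^{1} : (\mu \times \mu)(P(e,\delta)) \geq \delta^{s}/j \text{ for all } 0 < \delta < 1/j\}.
\end{align*}
The next two lemmas give $\pd E(\sigma) \leq s/(1 - (1 - g)\tau)$. The theorem then follows by letting $s \searrow \sigma$ and $g \nearrow \gamma$.

\begin{lemma}\label{many}
$E(\sigma) \subset \bigcup_{j} E_{j}$.
\end{lemma}

\begin{proof}
Fix $e \in E(\sigma)$, and pick $\xi \in E(\sigma)$ with $\xi \neq \pm e$. Constants in this proof may depend on $e$ and $\xi$. Each of $K_{e}$ and $K_{\xi}$ is covered by countably many compact sets of upper box dimension less than $s$. For some two of these sets, say $F$ and $F'$, the set $L := \rho_{e}^{-1}(F) \cap \rho_{\xi}^{-1}(F')$ has positive $\mu$-measure. Let $\nu := \mu|_{L}$. For $0 < r \leq 3$, we have the following.
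\begin{itemize}
\item[(a)] $L$ is covered by $\lesssim r^{-s}$ disjoint $(e,r)$-tubes, and also by $\lesssim r^{-s}$ disjoint $(\xi,r)$-tubes.
\item[(b)] The intersection of an $(e,r)$-tube and a $(\xi,r)$-tube has diameter $\lesssim r$, and hence $\nu$-measure $\lesssim r^{g}$.
\item[(c)] By (a) and (b), every $(\xi,r)$-tube has $\nu$-measure $\lesssim r^{g - s}$.
\end{itemize}

Let $T_{1},\ldots,T_{k}$ be the $(e,\delta)$-tubes from (a). By Cauchy--Schwarz,
\begin{equation}\label{all}
(\nu \times \nu)\{(x,y) : |\rho_{e}(x - y)| \leq \delta\} \geq \sum_{i = 1}^{k} \nu(T_{i})^{2} \geq \frac{\nu(L)^{2}}{k} \gtrsim \delta^{s}.
\end{equation}
Let $R$ consist of those pairs in \eqref{all} with $|x - y| \leq \delta^{\tau}$. The bound in (F) gives $(\nu \times \nu)(R) \lesssim \delta^{g\tau}$.

For a second bound, let $T$ be one of the $(\xi,\delta)$-tubes from (a), and suppose that $(x,y) \in R$ with $y \in T$. Then $x$ lies in the $(\xi,3\delta^{\tau})$-tube with the same central line as $T$, which has $\nu$-measure $\lesssim \delta^{\tau(g - s)}$ by (c). Once $x$ is fixed, $y$ lies in the intersection of $T$ with an $(e,2\delta)$-tube, which has $\nu$-measure $\lesssim \delta^{g}$ by (b). Using Fubini's theorem and summing over $T$, we get
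\begin{equation}\label{close}
(\nu \times \nu)(R) \lesssim \delta^{-s} \cdot \delta^{\tau(g - s)} \cdot \delta^{g} = \delta^{(g - s)(1 + \tau)}.
\end{equation}

By \eqref{strict}, one of the two bounds is $o(\delta^{s})$ as $\delta \to 0$. Removing $R$ from \eqref{all} therefore leaves $(\nu \times \nu)(P(e,\delta)) \gtrsim \delta^{s}$ for all small $\delta$. Since $\mu \geq \nu$, it follows that $e \in E_{j}$ for large $j$.
\end{proof}

\begin{lemma}\label{few}
$\bd E_{j} \leq s/(1 - (1 - g)\tau)$ for every $j$.
\end{lemma}

\begin{proof}
Let $0 < \delta < 1/j$ and $\Delta := \delta^{1 - (1 - g)\tau}$, and let $D$ be a maximal $\Delta$-separated subset of $E_{j}$. If $|z| > \delta^{\tau}$, the set $\{e \in S^{1} : |e \cdot z| \leq \delta\}$ consists of two arcs of length $\lesssim \delta/|z|$. As $g < 1$, the number of points of $D$ in these arcs is
\begin{displaymath}
\lesssim 1 + \frac{\delta}{\Delta |z|} = 1 + \frac{\delta^{\tau(1 - g)}}{|z|} \leq 1 + |z|^{-g}.
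\end{displaymath}
Thus a pair $(x,y)$ belongs to $P(e,\delta)$ for $\lesssim 1 + |x - y|^{-g}$ directions $e \in D$. Integrating,
\begin{displaymath}
\frac{\delta^{s}}{j} \card D \leq \sum_{e \in D} (\mu \times \mu)(P(e,\delta)) \lesssim 1 + I_{g}(\mu) < \infty.
\end{displaymath}
Hence $N(E_{j},2\Delta) \leq \card D \lesssim \delta^{-s} = \Delta^{-s/(1 - (1 - g)\tau)}$ for all small $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

For $\sigma = \gamma$, both right hand sides are at least one. So let $\lambda := \sigma/\gamma < 1$. Theorem \ref{unified} with $\tau = \lambda$ is precisely \eqref{first}.

For \eqref{second}, we have $\lambda \geq 1/2$, and we take
\begin{displaymath}
\tau := \min\Big\{\lambda, \, \frac{2\lambda - 1}{1 - \lambda}\Big\} \in [0,1).
\end{displaymath}
The two entries make the respective terms in the maximum in \eqref{condition} equal to $\sigma$, so Theorem \ref{unified} applies. Moreover $\lambda\tau \leq 4\lambda - 2$. Indeed, $\lambda/(1 - \lambda) \leq 2$ if $\lambda \leq 2/3$, and $\lambda\tau \leq \lambda \leq 4\lambda - 2$ if $\lambda \geq 2/3$. Since $1 - (1 - \gamma)\tau \geq \gamma$, we conclude that
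\begin{displaymath}
\pd E(\sigma) \leq \sigma + \frac{\sigma(1 - \gamma)\tau}{1 - (1 - \gamma)\tau} \leq \sigma + (1 - \gamma)\lambda\tau \leq \sigma + (1 - \gamma)(4\lambda - 2),
\end{displaymath}
which is \eqref{second}. \qed

\section{Open questions}

\begin{question}
Theorem \ref{unified} gives $\pd E(\sigma) \leq \sigma$ when $\gamma = 1$ or $\sigma \leq \gamma/2$. Does this bound persist for $\gamma/2 < \sigma < \gamma < 1$?
\end{question}

Orponen \cite[\S 7]{Or} asks whether the best bound tends to zero as $\sigma \searrow \gamma/2$. Ours tends to $\gamma/2$, so it does not answer that question.

\end{document}
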